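\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Aut{{\rm Aut}}

\begin{document}

\title[Melonic Expansion in Every Rank]{Melonic Expansion of Orthogonal and Symplectic Tensor Integrals in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the $1/N$ expansion of the perturbative integral over one irreducible $O(N)$ or $Sp(N)$ tensor, of any rank $r\ge3$ and any Young symmetry, with a complete-graph interaction. We prove that melonic Feynman graphs dominate it. This was known in ranks three and five and was expected in general. The theorem covers every interaction given by a simple graph with fewer than $2r$ vertices, and this threshold is sharp. As in the duality of orthogonal and symplectic matrix integrals, both groups are described by one graphical expansion, evaluated at $N$ and at $-2N$. Estimates for complex values of the dimension show further that all orders of the expansion converge in a common disc of coupling constants. As an application, we find the leading graphs of the $O(N)^r$ model with complete interaction without assuming that $r$ is prime.
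\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to show that integrals over an irreducible orthogonal or symplectic tensor have a melonic large $N$ limit, whatever the rank of the tensor.

Large matrix integrals are governed by planar graphs. Large tensor integrals are governed by the smaller family of \emph{melonic} graphs \cite{Gurau,BGRR,CT}, which also underlies tensor versions of the Sachdev--Ye--Kitaev model \cite{Witten}. In the original tensor models each index has its own symmetry group. If a single $O(N)$ acts on all the indices, the propagator can permute and contract the strands of a Feynman graph. Individual strand configurations then grow too fast with $N$, and a limit can exist only if they cancel.

Klebanov and Tarnopolsky conjectured that the cancellation takes place for symmetric traceless tensors of rank three \cite{KT}. This was proved, together with the antisymmetric case, by Benedetti, Carrozza, Gurau and Kolanowski \cite{BCGK}. Mixed symmetry and the symplectic group were treated in the same rank in \cite{Carrozza,CP}. Carrozza and Harribey then settled rank five by a detailed combinatorial analysis, and put forward the expectation that the melonic limit holds for irreducible tensors of arbitrary rank \cite{CH}. A model with two symmetric tensors is understood in every rank \cite{Gurau2}. For a single tensor, to our knowledge, no rank other than three and five has been treated.

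Our result is the following. Let $T$ be an irreducible tensor of rank $r\ge3$, and let $I(T)$ be the contraction of $r+1$ copies of $T$ along the complete graph. With the weight
\[
\exp\Big(-\tfrac12|T|^2+\tfrac{g}{r+1}\,N^{-r(r-1)/4}\,I(T)\Big),
\]
the two-point function is the free propagator multiplied by
\begin{equation}\label{intro}
\sum_{k\ge0}N^{-k/2}\,G_k(g),\qquad\text{where}\qquad G_0=1+m\,g^2\,G_0^{\,r+1}.
\end{equation}
The constant $m$ is explicit, and it is positive unless $I$ vanishes identically. All the series $G_k(g)$ converge in one disc. We have not found this last statement in the literature on irreducible tensors even in rank three. As in the works just cited, the integral is understood as a power series in $g$.

Our symplectic result uses the duality found in rank two by Mulase and Waldron \cite{MW}. They write the real symmetric and quaternionic self-adjoint matrix integrals as sums over the same graphs, with straight and twisted edges. They compute the weight of a graph by local moves, and find that the two sums are exchanged by $N\to-2N$. Similarly, we work with one strand calculus in which a closed strand has a complex value $\nu$:
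\[
O(N)\ \longleftarrow\ \nu=N,\qquad\qquad \nu=-2N\ \longrightarrow\ Sp(N).
\]
The duality itself has been extended to tensors in \cite{GK,KKMT}.

In higher rank the weight of a graph is no longer invariant under local moves. Our proof rests on an inequality: in a suitable norm, adjoining a vertex to a connected graph never raises its order in $\nu$. The only cancellation needed is that a traceless propagator annihilates a strand which turns back on it. The role of the traces was identified in \cite{BCGK}. The device of ordering the vertices of a graph, so as to write its value as a product of operators, was used for matrices by Mingo and Speicher \cite{MS}.

Section~\ref{integrals} defines the integrals and the strand calculus. Section~\ref{graphs} contains the main theorem and its proof. In Section~\ref{examples} we compute $m$ and show that the hypothesis is sharp. The symplectic case is deduced in Section~\ref{duality}, and the convergence of all orders is proved in Section~\ref{convergence}. Section~\ref{colored} concerns $O(N)^r$ models, and Section~\ref{conclusions} lists some remaining questions. The properties of the traceless projector are derived in Appendix~\ref{projector}.

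\section{Tensor Integrals}\label{integrals}

Fix a partition $\lambda$ of $r$, and let $f_\lambda$ be the dimension of the corresponding representation of $S_r$. Choose a primitive idempotent $e\in\mathbb R[S_r]$ of type $\lambda$, invariant under $\sigma\mapsto\sigma^{-1}$. Let $P$ be the orthogonal projector of $(\mathbb R^N)^{\otimes r}$ onto the tensors all of whose traces vanish, and put
\[
Q=eP,\qquad D={\rm tr}\,Q .
\]
For large $N$ the image of $Q$ is the irreducible representation of $O(N)$ with Young diagram $\lambda$ \cite{Weyl}.

An \emph{interaction} is an $r$-regular multigraph $B$ without loops, with an ordering of the half-edges at each vertex. Placing a copy of $T$ at each vertex and contracting indices along the edges gives an invariant $I(T)$. Let $q$ be the number of vertices of $B$, and $a$ the largest number of edges joining two of them. Set
\begin{equation}\label{delta}
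\delta=\frac{2r-aq}{4}\,.
\end{equation}
The complete graph has $q=r+1$, $a=1$ and $\delta=(r-1)/4$.

We study the formal power series
\begin{equation}\label{Z}
Z=\Big\langle\exp\Big(\frac gq\,N^{-r(q-2)/4}\,I(T)\Big)\Big\rangle_0 ,
\end{equation}
where $\langle\ \rangle_0$ is the centered Gaussian expectation with covariance $Q$. The normalized interacting two-point function has the form $G\,Q$ with a scalar $G$. Rescaling $T$ gives $q\,g\,\partial_g\log Z=D\,(G-1)$, so it is enough to study $G$.

We now make the dimension a variable. A \emph{leg} is an ordered set of $r$ indices. A \emph{formal tensor} with $k$ legs is a linear combination of pairings, that is, of perfect matchings of the $kr$ indices. Legs are contracted by joining strands, and each closed strand is replaced by a factor $\nu\in\mathbb C$. We write $\langle X,Y\rangle$ for the contraction of all legs. Formal tensors with two legs make up the Brauer algebra, which contains $\mathbb R[S_r]$. For $\nu=N$, replacing each pair by a Kronecker delta turns formal tensors into invariant tensors and respects contractions.

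A leg is \emph{self-paired} in a pairing if two of its indices are paired with each other.

\begin{lemma}\label{P}
There is an element $P(\nu)$ of the Brauer algebra, with coefficients rational in $\nu$, that equals the traceless projector at all large integers $\nu=N$. It is a symmetric idempotent and commutes with $S_r$. The difference $P-1$ involves only pairings with self-paired legs, and its coefficients are $O(1/\nu)$. Applied to a self-paired leg of a pairing, $P$ gives zero.
\end{lemma}

The proof is in Appendix~\ref{projector}. It follows that $Q$ and $D$ are rational in $\nu$, and that
\begin{equation}\label{D}
D=\frac{f_\lambda}{r!}\,\nu^r\,\big(1+O(1/\nu)\big).
\end{equation}
Since $e$ is primitive, every element $QXQ$ of the Brauer algebra is a multiple of $Q$.

Let $\pi_B$ be the pairing of $q$ legs described by $B$. Symmetrizing over the legs, we define real numbers $c_\pi$ and the vertex tensor $V$ by
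\begin{equation}\label{V}
\frac1q\sum_{\sigma\in S_q}\sigma\big(e^{\otimes q}\pi_B\big)=\sum_\pi c_\pi\,\pi,
\qquad
V=\nu^{-r(q-2)/4}\sum_\pi c_\pi\,\pi .
\end{equation}
A square root of $\nu$ is fixed here. The exponent in \eqref{Z} equals $g\langle V,T^{\otimes q}\rangle/q!$. Every pairing in $V$ becomes a copy of $B$ when each leg is collapsed to a point.

\section{Graphical Expansion}\label{graphs}

All Feynman graphs are $q$-valent, and loops and multiple edges are allowed. A \emph{fragment} $U$ is a connected graph with at least one vertex and at least one external leg. Putting $V$ at each vertex, and $Q$ on each edge and external leg, gives a formal tensor $X_U$. For a connected graph $\Gamma$ without external legs the same rule gives a number $A(\Gamma)$.

A \emph{two-point graph} is either the bare edge or a fragment with two labeled legs. Its weight is defined by $X_\Gamma=w(\Gamma)\,Q$, and the bare edge has weight $1$. If $\overline\Gamma$ is obtained by joining the two legs, then $w(\Gamma)=A(\overline\Gamma)/D$. Fragments with one leg vanish by Lemma~\ref{P}. Wick's theorem therefore gives
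\begin{equation}\label{Wick}
G(g,\nu)=\sum_{\Gamma}\frac{w(\Gamma)}{|\Aut(\Gamma)|}\;g^{v_\Gamma},
\end{equation}
where the sum is over two-point graphs and $v_\Gamma$ is the number of vertices.

\emph{Melonic} two-point graphs are defined recursively. The bare edge is melonic. If $\Gamma_1,\dots,\Gamma_q$ are melonic, join two new vertices $u,z$ by the $q-1$ parallel lines $\Gamma_1,\dots,\Gamma_{q-1}$. Attach the first external leg to $u$, and lead from $z$ to the second external leg through $\Gamma_q$. The result is melonic. When all the $\Gamma_i$ are bare we obtain the \emph{elementary melon}.

\begin{theorem}\label{main}
Suppose that $q\ge4$ and $aq<2r$, and put
\begin{equation}\label{m}
m=\frac{r!}{f_\lambda\,(q-1)!}\sum_\pi c_\pi^2 .
\end{equation}
As $\nu\to\infty$ in $\mathbb C$, every two-point graph satisfies
\[
w(\Gamma)=
\begin{cases}
\big((q-1)!\,m\big)^{v_\Gamma/2}+O(|\nu|^{-1}),&\Gamma\text{ melonic},\\[1mm]
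O(|\nu|^{-\delta}),&\text{otherwise}.
\end{cases}
\]
Consequently
\begin{equation}\label{expansion}
G(g,\nu)=\sum_{k\ge0}\nu^{-k/2}\,G_k(g),\qquad G_0=1+m\,g^2\,G_0^{\,q}.
\end{equation}
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}
\item The hypotheses hold for the complete graph in every rank $r\ge3$. They hold more generally for every simple graph $B$ with $q<2r$.
\item If $m=0$, then all $c_\pi$ vanish and $I(T)$ is identically zero on the representation. Thus no nonzero interaction has a trivial limit.
\item The solution of \eqref{expansion} is the Fuss--Catalan series
\[
G_0=\sum_{j\ge0}\frac1{(q-1)j+1}\binom{qj}{j}(mg^2)^j .
\]
\end{enumerate}

The proof has an analytic part, which bounds all fragments, and a combinatorial part, which finds in each non-melonic graph a vertex where the bound improves. We write $n=|\nu|$ and assume that $n$ is large. The letter $C$ denotes constants depending only on $B$ and $e$.

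For a formal tensor $X=\sum x_\pi\pi$ with $k$ legs, put
\[
|X|=n^{kr/4}\sum_\pi|x_\pi| .
\]
If the legs are divided into \emph{inputs} $S'$ and \emph{outputs} $S$, put also
\[
|X|_{S'\to S}=\sum_\pi|x_\pi|\,n^{h(\pi)/2},
\]
where $h(\pi)$ counts the pairs with both ends in $S'$ or both ends in $S$. When $S'$ or $S$ is empty, this is $|X|$.

\begin{lemma}\label{norm}
{\rm(a)} Let $EX$ be obtained by contracting all the inputs of $E$ with legs of $X$. Then $|EX|\le|E|_{S'\to S}\,|X|$. If $E$ and $X$ are single pairings, the bound improves by a factor $n^{-1}$ unless every pair of $E$ inside $S'$ is also a pair of $X$.

{\rm(b)} Applying $P$ or $Q$ to one leg multiplies $|X|$ by at most $C$. If the leg is not self-paired in $\pi$, then $|P\pi-\pi|\le Cn^{-1}|\pi|$.
\end{lemma}

\begin{proof}
For (a) it suffices to consider single pairings. Let $E$ have $h'$ pairs inside $S'$ and $h''$ inside $S$. The contraction changes the number of indices by $2(h''-h')$. It creates $\ell\le h'$ closed strands, with equality only if each of these $h'$ pairs is a pair of $X$. The norm is thus multiplied by
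\[
n^{\ell+(h''-h')/2}=n^{(h'+h'')/2}\,n^{\ell-h'} .
\]

For (b), a pairing in which the leg is self-paired is annihilated. On any other pairing a Brauer diagram creates no closed strand, and so preserves the norm. Now use Lemma~\ref{P}.
\end{proof}

Next we estimate a vertex with subgraphs hanging from it. Divide the legs of $V$ into sets $K_1,\dots,K_t,S',S$, where $t\ge0$ and only $S'$ may be empty. For each $i$ contract $K_i$ with a formal tensor $X_i$ that is unchanged by $Q$ on each leg. Delete from the result all pairings with a self-paired leg, and call what remains $E$. The deletion is harmless, because every leg of $E$ will be contracted with $Q$. We call the vertex \emph{plain} if $t=0$ and $\min(|S|,|S'|)\le1$.

\begin{lemma}\label{vertex}
Put $\theta=r/2$ if $S'$ is empty, and $\theta=0$ otherwise. Then
\[
|E|_{S'\to S}\le C\,n^{\theta}\prod_{i=1}^t\big(n^{-r/2}|X_i|\big).
\]
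Unless the vertex is plain, $\theta$ can be replaced by $\theta-\delta$.
\end{lemma}

\begin{proof}
In a pairing with a single leg, that leg is self-paired. Hence $E=0$ unless $|K_i|\ge2$ for all $i$ and $|S|+|S'|\ge2$, which we now assume.

Fix one pairing of $V$, and identify its legs with the vertices of $B$. For a set $K$ of legs let $c(K)$ be the number of edges of $B$ leaving $K$, and put $\varepsilon(K)=(2r-c(K))/4$. We claim that
\begin{equation}\label{cut}
\varepsilon(K)\le a|K|/4\qquad\text{if }\ 2\le|K|\le q-2 .
\end{equation}
Indeed, let $k=\min(|K|,q-|K|)$, so that $2\le k\le q/2<r/a$. Then $c(K)\ge k(r-a(k-1))$, and therefore
\[
2r-c(K)-ak\le(k-2)(ak-r)\le0 .
\]

Now fix one pairing from each $X_i$. The contraction is $\nu^\ell$ times a pairing $\pi$ of the legs in $S\cup S'$. Give weight $1$ to each closed strand and weight $1/2$ to each strand counted by $h(\pi)$. Share the weight of each strand equally among the edges of $B$ that it traverses. A strand that uses an edge leaving some $K_i$ traverses at least two edges. So an edge receives at most the following amount:
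\[
\begin{array}{l|c}
\text{inside one }K_i&1\\
\text{between two different }K_i&1/2\\
\text{between some }K_i\text{ and }S\cup S'&1/4\\
\text{inside }S\text{ or inside }S'&1/2\\
\text{between }S\text{ and }S'&0
\end{array}
\]
Adding up, we obtain
\[
\ell+\frac{h(\pi)}2\le\sum_i\Big(\frac{r|K_i|}2-\frac{c(K_i)}4\Big)+\frac{r|S|-c(S)}4+\frac{r|S'|-c(S')}4 .
\]
The absolute values of the coefficients of $X_i$ sum to $n^{-r|K_i|/4}|X_i|$, and $V$ carries the factor $\nu^{-r(q-2)/4}$. Hence the contribution of our pairing of $V$ to $|E|_{S'\to S}$ is at most $Cn^\eta\prod_i(n^{-r/2}|X_i|)$, where
\[
\eta=\sum_i\varepsilon(K_i)+\varepsilon(S)+\varepsilon(S')-\frac r2 .
\]

Note that $\varepsilon=r/2$ for the empty set and for the set of all legs. There are four cases.
\begin{enumerate}
\item If $S'$ is empty and $t=0$, then $\eta=r/2$.
\item If $S'$ is empty and $t\ge1$, then \eqref{cut} applies to $S$ and to every $K_i$. Thus $\eta\le aq/4=r/2-\delta$.
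\item If $|S|,|S'|\ge2$, then \eqref{cut} applies to all the sets. Thus $\eta\le aq/4-r/2=-\delta$.
\item Otherwise $S$ and $S'$ are nonempty and one of them is a single leg. This leg is not self-paired in any term of $E$, so exactly $r$ pairs join $S'$ to $S$. Hence $|E|_{S'\to S}=n^{-r/2}|E|$, and $|E|$ is bounded by the first two cases, with $S\cup S'$ as the set of outputs.\qedhere
\end{enumerate}
\end{proof}

A \emph{pendant piece} at a vertex $u$ of a fragment $U$ is either a loop at $u$, or a component of $U-u$ that carries no external leg of $U$. The tensor of a loop is $Q$, and $|Q|\le Cn^{r/2}$.

\begin{lemma}\label{peel}
Every fragment $U$ consists of \emph{core} vertices $u_1,\dots,u_j$, edges between them, and pendant pieces at them, with the following properties. Each $u_i$ has an output, meaning an external leg or an edge to a later core vertex. Each $u_i$ with $i>1$ has an input, meaning an edge from an earlier core vertex. Moreover, $|X_U|=O(n^{r/2})$.
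\end{lemma}

\begin{proof}
We use induction on the number of vertices. Choose a vertex $u_*$ carrying an external leg. Among all vertices carrying external legs, let $u$ be one at the greatest distance from $u_*$.

If $u=u_*$, no other vertex carries an external leg. Then $U$ consists of $u$ and pendant pieces at $u$. Their tensors have norm $O(n^{r/2})$ by induction, and Lemma~\ref{vertex} with $S'$ empty gives the bound.

If $u\ne u_*$, a shortest path from $u_*$ to any other vertex carrying an external leg avoids $u$. So all these vertices lie in one component $U_0$ of $U-u$, and the other components are pendant. Regard $U_0$ as a fragment, and append $u$ to its core. The inputs $S'$ of $u$ are its edges to $U_0$, and its outputs $S$ are its external legs. Both sets are nonempty, and
\begin{equation}\label{step}
X_U=Q^{\otimes S}\,E\,X_{U_0}.
\end{equation}
The bound follows from Lemmas~\ref{norm} and~\ref{vertex} and the induction hypothesis.
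\end{proof}

Let $\Gamma$ be a connected graph without external legs. We call a vertex $u$ \emph{splitting} if one of the following holds:
\begin{enumerate}
\item[(i)] $u$ carries a loop;
\item[(ii)] $\Gamma-u$ is disconnected;
\item[(iii)] the vertices of $\Gamma-u$ can be divided into two connected sets, each joined to $u$ by at least two edges.
\end{enumerate}

\begin{lemma}\label{gain}
If $\Gamma$ has a splitting vertex, then $A(\Gamma)=O(n^{r-\delta})$.
\end{lemma}

\begin{proof}
In cases (i) and (ii), the loops at $u$ and the components of $\Gamma-u$ give at least two tensors $X_0,\dots,X_t$. Each has norm $O(n^{r/2})$ by Lemma~\ref{peel}. Contract $X_1,\dots,X_t$ into the vertex and regard the remaining legs as outputs. Then $A(\Gamma)=\langle E,X_0\rangle$, and $|E|=O(n^{r/2-\delta})$ by Lemma~\ref{vertex}.

Otherwise (iii) holds, and the two sets are fragments $U,U'$. Then $A(\Gamma)=\langle X_U,V X_{U'}\rangle$, where $V$ has at least two inputs and at least two outputs. So $|V|_{S'\to S}=O(n^{-\delta})$. In both situations Lemma~\ref{norm}(a) completes the proof.
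\end{proof}

\begin{lemma}\label{melon}
If $\overline\Gamma$ has no splitting vertex, then the two-point graph $\Gamma$ is melonic.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $u$ be the vertex carrying the first leg. It has no loop in $\overline\Gamma$, and $\overline\Gamma-u$ is connected. Mark the other ends of the $q$ edges at $u$, with multiplicity, and choose a spanning tree of $\overline\Gamma-u$.

Since $u$ is not splitting, each edge of the tree has at most one mark on one of its sides. Orient the edge towards its other side. The oriented tree has a sink $z$, and each branch of the tree at $z$ contains at most one mark.

The components of $\overline\Gamma-u-z$ are unions of branches. Suppose that one of them contains two marks. Starting from a marked branch and adding adjacent branches one at a time, we reach a connected union with exactly two marks. Its complement in $\overline\Gamma-u$ is connected through $z$ and has $q-2\ge2$ marks. This makes $u$ splitting, a contradiction. A component without a mark would make $z$ splitting. So every component has exactly one edge to $u$.

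The components and the direct edges from $u$ to $z$ are therefore $q$ in number. Each component has an edge to $z$, and $z$ has valence $q$, so this edge is unique. Thus $\overline\Gamma$ consists of $u$ and $z$ joined by $q$ two-point graphs $\Gamma_1,\dots,\Gamma_q$. We number them so that the line $\Gamma_q$ contains the edge formed by the two external legs.

It remains to see that each $\Gamma_i$ other than a bare edge has no splitting vertex in its closure. The graph $\overline\Gamma$ arises from $\overline\Gamma_i$ by inserting a connected two-point graph into one edge, and such an insertion preserves splitting vertices. Indeed, a loop at the vertex either survives or becomes a separate component, and a disconnected complement stays disconnected. In case (iii) we add the inserted graph to a part containing an end of the edge. By induction all the $\Gamma_i$ are melonic, and so is $\Gamma$.
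\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bound for non-melonic graphs follows from Lemmas~\ref{gain} and~\ref{melon} and from \eqref{D}.

The elementary melon has weight $w_0=\langle V,P^{\otimes q}V\rangle/D$. No leg is self-paired in $V$. Applying Lemma~\ref{norm}(b) to one leg at a time gives
\[
|P^{\otimes q}V-V|\le Cn^{-1}|V|,
\]
and $|V|\le Cn^{r/2}$. The contraction of two pairings of $q$ legs is $\nu^{qr/2}$ if they are equal, and a lower power otherwise. Therefore
\[
w_0=\frac{r!}{f_\lambda}\sum_\pi c_\pi^2+O(n^{-1})=(q-1)!\,m+O(n^{-1}).
\]
Each line $\Gamma_i$ in the recursive definition is a multiple of $Q$. So a melonic graph has weight $w_0^{v_\Gamma/2}$.

Every weight is a rational function of $\nu^{-1/2}$, and we have shown that it is bounded as $\nu\to\infty$. This gives the expansion in \eqref{expansion}, and only melonic graphs contribute to $G_0$. Their recursive decomposition is unique up to the order of the $q-1$ parallel lines. This symmetry supplies a factor $1/(q-1)!$, and the equation for $G_0$ follows.
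\end{proof}

\section{Examples}\label{examples}

Let $\Aut(B)$ be the stabilizer of $\pi_B$ in $S_r\wr S_q$. For symmetric traceless tensors, the $q!(r!)^q/|\Aut(B)|$ pairings in the orbit of $\pi_B$ all have the coefficient $c_\pi=|\Aut(B)|/(q(r!)^q)$. Hence
\[
m=\frac{|\Aut(B)|}{q\,(r!)^{q-1}}\,.
\]
For the complete graph this gives, in every rank $r\ge3$,
\begin{equation}\label{simplex}
G_0=1+\frac{g^2}{(r!)^{r-1}}\;G_0^{\,r+1}.
\end{equation}
For antisymmetric tensors, transposing two vertices of the complete graph changes the order of the indices by the total sign $(-1)^{r-1}$. So \eqref{simplex} also holds for antisymmetric tensors of odd rank. In even rank their interaction vanishes.

A quartic interaction is a tetrahedron whose three pairs of opposite edges have multiplicities $a_1,a_2,a_3\ge0$ with sum $r$. The condition $aq<2r$ says that these numbers satisfy the strict triangle inequalities. Thus there are also quartic melonic models in every rank $r\ge5$.

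The following computation does not assume $aq<2r$.

\begin{proposition}\label{sharp}
Suppose that an involutive automorphism of $B$ sends each vertex to a neighbor joined to it by $a$ edges. For symmetric traceless tensors, the coefficient of $g$ in $G(g,N)$ is asymptotic to a positive multiple of $N^{-\delta}$.
\end{proposition}

\begin{proof}
The coefficient is $N^{-r(q-2)/4}\langle I\rangle_0/D$. Expand $\langle I\rangle_0$ by Wick's theorem, and expand each $Q$ into pairings. A closed strand through only one edge of $B$ must join two Wick-paired vertices, so there are at most $aq/2$ such strands. Every other strand uses at least two of the $qr/2$ edges. There are therefore at most $q(r+a)/4$ closed strands in all.

The pairing defined by the involution attains this number. The terms of $Q$ coming from $e$ have positive coefficients, and the rest have coefficients $O(1/N)$. So $\langle I\rangle_0$ is asymptotic to a positive multiple of $N^{q(r+a)/4}$. Finally, $q(r+a)/4-r(q-2)/4-r=-\delta$.
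\end{proof}

For complete graphs of odd rank, this shows that the exponent $\delta$ in Theorem~\ref{main} is optimal. The prism $K_r\times K_2$ is a simple interaction with $q=2r$ and $\delta=0$. Its leading order contains a term linear in $g$, and so is not melonic. The proposition also applies to every quartic interaction. Hence, for quartic interactions of symmetric traceless tensors scaled as in \eqref{Z}, the condition $aq<2r$ is necessary as well as sufficient.

\section{Duality for Tensor Integrals}\label{duality}

Give $\mathbb C^{2N}$ its standard symplectic form and regard it as an odd superspace. Formal tensors then have a second realization \cite{LZ}. A pair is represented by the symplectic form or its inverse, a crossing of strands by minus the flip, and a closed strand by $\nu=-2N$.

For large $N$, the identities in Lemma~\ref{P} make $P(-2N)$ the projector onto symplectically traceless tensors. Because of the sign of a crossing, $Q(-2N)$ projects onto the irreducible representation of $Sp(N)$ with the transposed diagram $\lambda'$.

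Let $T$ be the generic even element of this superspace of tensors. Its components commute for even $r$ and anticommute for odd $r$. The symplectic model is defined by \eqref{Z}, with covariance $Q(-2N)$, with $I$ the realization of $\pi_B$, and with the scaling factor $(2N)^{-r(q-2)/4}$.

\begin{theorem}\label{Sp}
Suppose that $q\ge4$ and $aq<2r$, and put $s=r(q-2)/2$. The two-point function of the $Sp(N)$ model with diagram $\lambda'$ has the expansion
\[
G^{Sp}(g,N)=\sum_{k\ge0}i^{-k}\,(2N)^{-k/2}\,G_k(i^sg),
\]
where the $G_k$ are the coefficients of the orthogonal model with diagram $\lambda$. Non-melonic graphs are $O(N^{-\delta})$, and the leading term satisfies
\[
G_0^{Sp}=1+(-1)^s\,m\,g^2\,(G_0^{Sp})^q .
\]
\end{theorem}

\begin{proof}
Exchanging two whole legs involves $r^2$ crossings, and so acts as $(-1)^r$ times the flip. This is the sign in Wick's theorem for the components of $T$. Each symplectic Feynman graph is therefore the realization of the corresponding formal graph at $\nu=-2N$. This is the duality of \cite{MW}, in the form given for tensors in \cite{KKMT}.

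Take $\nu^{1/2}=i\sqrt{2N}$. Then $g\,(2N)^{-s/2}=(i^sg)\,\nu^{-s/2}$, so
\[
G^{Sp}(g,N)=G(i^sg,-2N).
\]
Theorem~\ref{main} was proved for complex $\nu$, and it applies here.
\end{proof}

The monomial $g^v$ occurs in $G_k$ only if $k\equiv sv$ modulo $2$. So the two expansions differ term by term by the sign $(-1)^{(sv-k)/2}$ and by the doubling of $N$. This sign takes the place of the factor $(-1)^\chi$ attached to a surface in rank two.

\section{Convergence of the Higher Orders}\label{convergence}

The number of Feynman graphs grows factorially, so Theorem~\ref{main} alone does not make the series $G_k$ convergent for $k>0$. For the original colored models, convergence follows from the classification of graphs of fixed degree \cite{GS}. We obtain it here from Cauchy's inequality in the dimension.

\begin{theorem}\label{conv}
Suppose that $q\ge4$ and $aq<2r$. There is a constant $C$ such that, for all $v\ge1$,
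\begin{equation}\label{sum}
\sum_{\Gamma:\;v_\Gamma=v}|w(\Gamma)|\le C^v\qquad\text{whenever }\ |\nu|\ge Cv^{4q}.
\end{equation}
The coefficient of $g^v$ in $G_k$ is at most $C^{v+k}v^{2qk}$ in absolute value. In particular, all the series $G_k$ converge for $|g|<1/C$.
\end{theorem}

\begin{proof}
Fix $M\ge1$, and let $n\ge n_0M^{4q}$ with $n_0$ a large constant. For $v\le M$ put
\[
\Phi_v=n^{-r/2}\sum_U|X_U| ,
\]
summed over fragments with $v$ vertices and at most $q$ labeled external legs. Write $\Phi(y)=\sum_{v\le M}\Phi_vy^v$.

We first encode these fragments. For each $U$, label the half-edges at every vertex, and fix a core as in Lemma~\ref{peel}. Keeping the inputs and outputs of each core vertex, we place the core vertices in a new order, using a queue as in \cite{Kahn}. Start with $u_1$. Placing a vertex creates its outputs. Whenever this completes the inputs of another core vertex, mark one of the new edges leading to that vertex as its \emph{trigger}. Append the new triggers to the queue in the order of their labels. Then remove the first trigger from the queue, and place the vertex to which it leads. Since the core is acyclic and $u_1$ is its only source, every core vertex is eventually placed.

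Up to the labeling of its external legs, $U$ is determined by the following data at each step:
\begin{enumerate}
\item the division of the half-edges into inputs, outputs and the sets $K_i$, together with the positions of the triggers among them;
\item the pendant pieces;
\item the choice, among the currently open edges, of the inputs other than the trigger.
\end{enumerate}
There are at most $C$ possibilities for (1), and at most $(qM)^q$ for (3).

Fix (1) and (2) at a step other than the first. Let $X$ be the tensor built so far, so that the next tensor is given by \eqref{step}. We claim that
\begin{equation}\label{choices}
\sum_{\text{choices in (3)}}\big|Q^{\otimes S}EX\big|\le C\,|X|\prod_i\big(n^{-r/2}|X_i|\big).
\end{equation}
If the vertex has a single input, there is no choice, and Lemma~\ref{vertex} applies. If the vertex is not plain, each term gains a factor $n^{-\delta}\le n^{-1/4}$. This compensates for the number of choices, since $(qM)^qn^{-1/4}\le C$.

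There remains a plain vertex with $q-1$ inputs and one output. Deleting one vertex from $B$ leaves it connected. Indeed, a component with $k$ vertices satisfies $ak\ge r$, so two components would force $aq>2r$. Fix a pairing $\pi$ in $V$ and a pairing $\rho$ in $X$. By Lemma~\ref{norm}(a), a choice gains a factor $n^{-1}$ unless every pair of $\pi$ between two inputs is a pair of $\rho$. In that event every input is reached from the trigger by following at most $q$ pairs of $\rho$. This leaves at most $C$ choices without a gain. Summing over $\pi$ and $\rho$ proves \eqref{choices}.

At the first step, Lemma~\ref{vertex} gives the bound $Cn^{r/2}\prod_i(n^{-r/2}|X_i|)$. Each pendant piece is a loop or a smaller fragment with at most $q$ legs, and there are at most $q$ pieces at a vertex. Summing over the data of a core with $j$ vertices, we find that $\Phi(y)$ is dominated coefficientwise by
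\[
\sum_{j\ge1}\Big(C_1\,y\,\big(1+\Phi(y)\big)^q\Big)^j ,
\]
where $C_1$ does not depend on $M$ or $\nu$. Put $y_0=2^{-q-1}/C_1$. If the partial sum of $\Phi(y_0)$ through degree $v-1$ is at most $1$, then the partial sum through degree $v$ is at most $\sum_j2^{-j}=1$. By induction, $\Phi_v\le y_0^{-v}$.

By Lemma~\ref{norm}(a) and \eqref{D}, we have $|w(\Gamma)|\le Cn^{-r/2}|X_\Gamma|$. Taking $M=v$ proves \eqref{sum}.

The poles of the weights lie among the poles of $P$ and the zeros of $D$, apart from $\nu=0$. So the coefficient of $g^v$ in \eqref{Wick} is holomorphic in $x=\nu^{-1/2}$ on the disc $|x|\le C^{-1/2}v^{-2q}$. It is bounded there by $C^v$, and Cauchy's inequality gives the remaining assertions.
\end{proof}

By Theorem~\ref{Sp}, the symplectic coefficients converge in the same disc.

\section{Colored Models}\label{colored}

Let $T$ now be an unrestricted tensor in $(\mathbb R^N)^{\otimes r}$, with a separate copy of $O(N)$ acting on each index. An interaction is a multigraph $B$ with a proper coloring of its edges by $r$ colors. For the complete interaction, Ferrari, Rivasseau and Valette identified the leading graphs when $r$ is prime \cite{FRV}.

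\begin{theorem}
Let $B$ be properly edge-colored with $r$ colors, with $q\ge4$ and $aq<2r$. Then the conclusions of Theorems~\ref{main} and~\ref{conv} hold for the $O(N)^r$ model, with
\[
m=|\Aut_{\rm col}(B)|/q ,
\]
where $\Aut_{\rm col}(B)$ is the group of color-preserving automorphisms. This applies in particular to every odd $r\ge3$ and every proper coloring of the complete graph $K_{r+1}$.
\end{theorem}

\begin{proof}
Allow only pairings that join indices of the same color, and take $e=P=Q=1$ and $D=\nu^r$. No leg is ever self-paired, and every tensor with two legs is a multiple of $Q$. The proofs in Sections~\ref{graphs} and~\ref{convergence} then apply without change. There are $q!/|\Aut_{\rm col}(B)|$ pairings in \eqref{V}, each with coefficient $|\Aut_{\rm col}(B)|/q$. Thus $m=\sum c_\pi^2/(q-1)!$ has the stated value.
\end{proof}

\section{Conclusions}\label{conclusions}

We have established the following.
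\begin{itemize}
\item Irreducible tensors of every rank $r\ge3$ and every Young symmetry have a melonic large $N$ limit. This holds for the complete interaction, and for all interactions with $q\ge4$ and $aq<2r$.
\item The orthogonal and symplectic expansions are values of one expansion in $\nu$, so their coefficients agree up to explicit signs.
\item All orders of this expansion converge in a common disc.
\end{itemize}
Our arguments leave three questions open.
\begin{enumerate}
\item Does every $G_k$ converge up to the critical coupling of $G_0$?
\item Which graphs dominate on the boundary $aq=2r$, where Proposition~\ref{sharp} shows that melons need not suffice?
\item For odd $r$ the symplectic integral is a Grassmann integral, and hence a polynomial in $g$. Is it free of zeros in a disc independent of $N$? This would turn the melonic limit into a statement about the integral itself.
\end{enumerate}

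\appendix

\section{The Traceless Projector}\label{projector}

We prove Lemma~\ref{P}. Let $E_{ij}$ be the Brauer diagram that pairs the indices $i$ and $j$ within each of its two legs, and is the identity elsewhere. These diagrams generate the ideal $J$ spanned by the pairings with self-paired legs.

At $\nu=N$, the Gram matrix of the pairings of $2r$ indices is $N^r(1+O(1/N))$. So for large $N$ the Brauer algebra acts faithfully on $(\mathbb R^N)^{\otimes r}$. The operator $1-P$ is the orthogonal projector onto the range of the positive semidefinite operator $\sum_{i<j}E_{ij}$. It is a polynomial without constant term in this operator, and so belongs to $J$.

The projector $P$ is the only solution of the linear system
\[
P\in1+J,\qquad E_{ij}P=0\quad(i<j).
\]
Indeed, any solution sends a tensor $x$ to a traceless tensor whose difference from $x$ is orthogonal to all traceless tensors. The coefficients of the system are polynomial in $N$, and its solution exists and is unique for all large $N$. The solution is therefore rational in $N$. Symmetry, idempotence, commutation with $S_r$, and the relations $PE_{ij}=0$ hold at all large integers. Hence they hold identically in $\nu$.

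The rank of $1-P$ is at most $\binom r2N^{r-2}$, and it equals the square of its Hilbert--Schmidt norm. By the estimate for the Gram matrix, the coefficients of $1-P$ are $O(1/N)$. Being rational, they are $O(1/\nu)$ in the complex plane as well.

Finally, suppose that a pairing $\pi$ joins the indices $i$ and $j$ of one leg. On this leg we have $E_{ij}\pi=\nu\pi$, and therefore $P\pi=\nu^{-1}PE_{ij}\pi=0$. \qed

\end{document}
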